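\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[]{Low Pressure and Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the velocity and the enstrophy of three dimensional Navier-Stokes solutions explicitly by a scale invariant time integral of the minimum of the pressure. It follows that at a singularity the minimum pressure diverges at the self-similar rate, up to the square of a logarithm. We deduce one-sided regularity conditions for the pressure in every $L^q$, $\frac32<q\le\infty$, and for structure functions.
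\end{abstract}
\maketitle

\section{Introduction}
This paper is about how far the pressure has to drop in order for a solution of
\be
\pa_t u+u\cdot\na u-\nu\Delta u+\na p=f,\qquad \na\cdot u=0,\qquad u(x,0)=u_0
\label{nse}
\ee
to become singular. Except in Section~\ref{local}, the domain is $\Rr^3$ and the pressure is $p=R_iR_j(u_iu_j)$, with $R_i$ the Riesz transforms. The force vanishes unless it is mentioned. By a strong solution on $[0,T)$ we mean a solution in $C([0,T);H^2(\Rr^3))$. We write $p_-=\max\{-p,0\}$. The letters $C$ and $c$ denote positive absolute constants.

The known conditions on the pressure are of two kinds. The first kind restricts $|p|$. Berselli and Galdi \cite{bg} proved regularity if
\be
p\in L^s(0,T;L^q),\qquad \frac2s+\frac3q=2,\qquad q>\frac32 .
\label{serrin}
\ee
Constantin \cite{pis} treated $q=\frac32$ under a finite uniform integrability assumption, and gave related conditions on a second order structure function. He stressed the value of conditions which come with explicit bounds on the enstrophy. These proofs use the evolution of $L^r$ norms of $u$, in which both signs of $p$ contribute.

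The second kind restricts only $p_-$. Seregin and \v Sver\'ak \cite{ss} proved that a solution is regular if its pressure is bounded below. More generally, they allow $p\ge -g$, where the local Newtonian potential of $g\ge0$ is bounded uniformly in time and is left continuous in time. Neustupa and Yang \cite{ny} obtained a local result when $p_-$ is bounded, again uniformly in time, in an Orlicz space slightly smaller than $L^{\frac32}$. Ne\v cas and Neustupa \cite{nn} used time integrals of norms of $p_-$, together with a condition on the velocity outside a paraboloid. The results of \cite{ss,ny} show that $\inf_x p$ is unbounded near a singularity, but they give no rate for it, and no explicit bound on the solution. Scaling suggests the rate $\nu(T-t)^{-1}$.

We obtain this rate up to a logarithmic factor, from an explicit estimate. Only signed averages of the pressure are involved. For $r>0$ let $\jy=(r^2+|y|^2)^{\frac12}$ and
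\be
P(x,r,t)=\frac{3}{4\pi}\int_{\Rr^3}\frac{r^2}{\jy^5}\,p(x+y,t)\,dy .
\label{P}
\ee
The kernel is positive and has integral one. Our assumption is that, for almost every $t$,
\be
P(x,r,t)\ge-\frac{\ve\nu^2}{r^2}-V(t)^2\qquad\text{for all } x\in\Rr^3,\ r>0,
\label{cond}
\ee
where $V\ge0$ is measurable and has units of velocity. One can always take $V(t)=\|p_-(t)\|_{L^\infty}^{1/2}$.

\begin{thm}\label{main}
There exist absolute constants $\ve>0$ and $C$ with the following property. Let $u$ be a strong solution on $[0,T)$ which satisfies \eqref{cond} with
\be
I=\int_0^T\frac{V(t)}{\sqrt{\nu(T-t)}}\,dt<\infty .
\label{I}
\ee
Then $u$ extends beyond $T$ as a strong solution, and
\be
\|u(T)\|_{L^\infty}\le\sqrt{\frac\nu T}\,\exp\left[C(1+Re^2)e^{CI}\right],\qquad
\|\na u(T)\|_{L^2}\le\frac{\|u_0\|_{L^2}}{\sqrt{\nu T}}\,\exp\left[C(1+Re^2)e^{CI}\right],
\label{bounds}
\ee
where $Re$ is the smaller of the numbers $\big(\nu^{-\frac52}T^{-\frac12}\|u_0\|_{L^2}^2\big)^{\frac13}$ and $\nu^{-1}\|u_0\|_{L^3}$.
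\end{thm}

The integral $I$ is nondimensional and is invariant under the scaling of the equations. It is not required to be small. The consequence for the minimum pressure is the following.

\begin{thm}\label{rate}
Let $u$ be a strong solution with finite maximal time of existence $T$. Then
\be
\int_0^T\left(\frac{\|p_-(t)\|_{L^\infty}}{\nu(T-t)}\right)^{\frac12}dt=\infty .
\label{diverge}
\ee
Moreover, there is an absolute constant $c>0$ such that
\be
\liminf_{t\to T}\ \frac{1}{\log\log\frac{T}{T-t}}\int_0^t\left(\frac{\|p_-(t')\|_{L^\infty}}{\nu(t-t')}\right)^{\frac12}dt'\ge c
\label{loglog}
\ee
and
\be
\limsup_{t\to T}\ (T-t)\log^2\Big(\frac{T}{T-t}\Big)\,\|p_-(t)\|_{L^\infty}\ge c\nu .
\label{logtwo}
\ee
\end{thm}

In Theorem~\ref{lq} we show that, for every $q\in(\frac32,\infty]$, the pressure in \eqref{serrin} can be replaced by its negative part if $L^s(0,T)$ is replaced by the Lorentz space $L^{s,\frac s2}(0,T)$, which has the same scaling. This covers all the exponents with $\frac2s+\frac3q<2$. Theorem~\ref{loc} is a local version, valid in the interior of any domain and with a smooth force. In Theorems~\ref{ui} and~\ref{sf} we give one-sided forms of the uniform integrability conditions of \cite{pis}.

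\begin{rem}
We do not reach the Lebesgue condition $p_-\in L^1(0,T;L^\infty)$, and we do not know if the logarithm can be removed from \eqref{logtwo}. There is little room in the power of $T-t$. A backward discretely self-similar singularity with bounded pressure profile obeys $\|p_-\|_{L^\infty}\le \text{const}\,(T-t)^{-1}$, and a backward discretely self-similar singularity has been announced by Alp\"oge and Buckmaster (see \cite[Section 1.3]{lr}). In the blow up with smooth force of \cite{oai}, in the form given in \cite[Theorem 1.1]{lr}, the pressure of the background flow at the origin is $-\text{const}\,(T-t)^{-1-\delta}$ with $0<\delta<\frac1{200}$. We make no use of these constructions.
\end{rem}

The proof follows a weighted local energy $E$, the square of a local Reynolds number, along a shrinking radius $R(t)$. Set $\nu=1$ and $\tau=T-t$. Halving the radius at a fixed time increases $E$ by at most about $V^2R^2$. The identity behind this belongs to the family found in \cite{ss} and \cite{local}; our weight is chosen so that the pressure does not appear in the monotone quantity. Waiting a time $\tau$ at a fixed radius increases $E$ by at most about $\tau E^2R^{-2}$, because the monotonicity at all the other points controls the energy flux. The two errors balance at a radius which is in general much larger than $\sqrt\tau$, where they equal $V\sqrt\tau\,E$. Summation over geometric time intervals gives the integral $I$, and shows that $E$ stays bounded. In order to make $E$ small we use an identity for the Lamb vector. It implies that transverse motion and dissipation together lower $E$ by a fixed amount on each interval. No compactness or backward uniqueness argument is needed.

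\section{The pressure}
Replacing $u(x,t)$ by $\nu^{-1}u(x,\nu^{-1}t)$, we assume in all the proofs that $\nu=1$. In this section $u\in H^2(\Rr^3)$ is a divergence-free field and $p=R_iR_j(u_iu_j)$. We let $\psi_r(y)=r^2\jy^{-3}$ and define
\be
E(x,r)=\int\psi_r|u|^2dy,\qquad D(x,r)=\int\psi_r|\na u|^2dy,\qquad N(x,r)=\int\frac{r^2|y\times u|^2}{\jy^5}dy,
\label{EDN}
\ee
where $u$ is evaluated at $x+y$. Because $r\psi_r(y)$ increases with $r$, we have
\be
E(x,\rho)\le\frac r\rho E(x,r)\qquad\text{for }\rho\le r .
\label{trivial}
\ee

\begin{lemma}\label{mono}
For all $x$ and $r$,
\be
r\pa_rE=3N+4\pi r^2P .
\label{monoid}
\ee
In particular, if \eqref{cond} holds, then for $\rho\le r$
\be
E(x,\rho)\le E(x,r)+4\pi\ve\log\frac r\rho+2\pi V^2r^2 .
\label{down}
\ee
\end{lemma}
\begin{proof}
The kernel in \eqref{P} equals $-\Delta\big(4\pi\jy\big)^{-1}$. Since $R_iR_j=\pa_i\pa_j(-\Delta)^{-1}$,
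\[
4\pi P=\int u_iu_j\,\pa_i\pa_j\jy^{-1}dy=\int\frac{3(y\cdot u)^2-\jy^2|u|^2}{\jy^5}dy
=\int\frac{(2|y|^2-r^2)|u|^2-3|y\times u|^2}{\jy^5}dy .
\]
On the other hand $r\pa_r\psi_r=r^2(2|y|^2-r^2)\jy^{-5}$. This proves \eqref{monoid}, and \eqref{down} follows by integration, because $N\ge0$.
\end{proof}

The next lemma shows that the energy, the dissipation and the slope $r\pa_rE$ are linked: if $E$ is not small, the other two cannot both be small.

\begin{lemma}\label{loss}
Assume \eqref{cond}, and let $\Pi=4\pi(\ve+V^2r^2)$. If $\lambda r^2\ge1$, then
\be
\lambda\,r\pa_rE+D\ge\frac{\sqrt\lambda}{8r}E-\lambda\Pi .
\label{lossineq}
\ee
\end{lemma}
\begin{proof}
Let $\omega=\na\times u$. We multiply the identity $u\times\omega=\frac12\na|u|^2-\na\cdot(u\otimes u)$ by $y\jy^{-5}$ and integrate by parts. Using $(y\cdot u)^2=|y|^2|u|^2-|y\times u|^2$, we obtain
\be
\int\left(\frac1{\jy^5}+\frac{5|y|^2}{\jy^7}\right)|u|^2dy=10\int\frac{|y\times u|^2}{\jy^7}dy-2\int\frac{(y\times u)\cdot\omega}{\jy^5}dy .
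\label{lamb}
\ee
Let $E_1=\int r^4\jy^{-5}|u|^2dy$. From \eqref{lamb}, $r\le\jy$ and $|\omega|^2\le2|\na u|^2$ we have
\[
E_1\le10N+2r\sqrt{2ND}.
\]
Differentiation of $\psi_r$ gives $r\pa_rE=2E-3E_1$. Put $S=r\pa_rE+\Pi$. By \eqref{monoid} and \eqref{cond}, $S\ge3N$. Therefore
\[
E\le\tfrac12S+\tfrac32E_1\le6S+3r\sqrt{SD}.
\]
Because $\sqrt\lambda\,r^{-1}\le\lambda$, it follows that
$\sqrt\lambda\,r^{-1}E\le6\lambda S+3\sqrt{\lambda SD}\le8(\lambda S+D)$. This is \eqref{lossineq}.
\end{proof}

As in \cite{local,pis}, we split the pressure into an average and a part which is determined locally. For $R>0$ let
\be
p=\beta+\varpi,\qquad \beta(x)=\fint_{B(x,R)}p\,dy .
\label{split}
\ee
The Newtonian potential of the normalized indicator function of $B(0,R)$ is $(4\pi|y|)^{-1}$ outside the ball, and has second derivatives $-\delta_{ij}(4\pi R^3)^{-1}$ inside. This has two consequences. First,
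\be
|\beta(x)|\le CR^{-2}E(x,R).
\label{betab}
\ee
Second, $\varpi(x)$ depends only on the values of $u$ in $\overline{B(x,R)}$. The map $u\otimes u\mapsto\varpi$ is bounded in $L^{\frac32}$, uniformly in $R$. We apply this on each cube of a grid of side $R$, use
\be
\psi_R(y+z)\le C\psi_R(y)\qquad\text{for }|z|\le10R,
\label{slow}
\ee
and sum over the cubes. With $\psi=\psi_R(\cdot-x)$ we find
\be
\int|\varpi|^{\frac32}\psi\le C\int|u|^3\psi .
\label{pib}
\ee

\begin{lemma}\label{flux}
Assume \eqref{cond} with $\ve\le1$. Fix $R>0$ and let
\be
F=\sup_xE(x,R),\qquad \Gamma=F\left(\frac{1+F}{R^2}+\frac{V\sqrt{1+F}}{R}\right).
\label{Gamma}
\ee
Then, for every $x$, with $\psi=\psi_R(\cdot-x)$ and $D=D(x,R)$,
\be
\frac1R\int\big(|u|^3+|\varpi|^{\frac32}\big)\psi\le D+C\Gamma
\label{cubic}
\ee
and
\be
\int|u|^2\Delta\psi+\int(|u|^2+2p)\,u\cdot\na\psi\le D+C\Gamma .
\label{fluxb}
\ee
\end{lemma}
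\begin{proof}
Let $k=1+VR(1+F)^{-\frac12}$ and $\mu=(k+2\pi)(1+F)$, so that $\mu\ge1$ and $\mu FR^{-2}\le C\Gamma$. We use \eqref{trivial} for radii between $R/k$ and $R$, and \eqref{down} for radii below $R/k$. Since $V^2R^2k^{-2}\le1+F$, we get
\be
\sup_zE(z,\rho)\le\mu+4\pi\log\frac R\rho\qquad\text{for }\rho\le R .
\label{morrey}
\ee
Let $0<\sigma<1$ and $h_j=2^{-j}\sigma\mu^{-\frac12}R$ for $j\ge0$, and let $w_j(z)$ be the average of $u$ over $B(z,h_j)$. By \eqref{morrey}, $\sup_zE(z,h_j)\le C\sigma^{-1}\mu(1+j)$, and so
\[
\|w_j\|_{L^\infty}\le C\sigma^{-\frac12}\mu^{\frac12}(1+j)^{\frac12}h_j^{-1}.
\]
By \eqref{slow} we also have $\int|w_0|^2\psi\le CF$ and $\int|w_{j+1}-w_j|^2\psi\le Ch_j^2D$. Hence
\[
\int|w_0|^3\psi\le C\sigma^{-\frac32}\frac{\mu F}{R},\qquad
\int|w_{j+1}-w_j|^3\psi\le C\sigma^{\frac12}(1+j)^{\frac12}2^{-j}RD .
\]
We sum the series $u=w_0+\sum_j(w_{j+1}-w_j)$ in $L^3(\psi\,dy)$ and obtain
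\be
\frac1R\int|u|^3\psi\le C\sigma^{\frac12}D+C\sigma^{-\frac32}\Gamma .
\label{cubicsigma}
\ee
Together with \eqref{pib}, this proves \eqref{cubic} when $\sigma$ is a small absolute constant.

For \eqref{fluxb} we note that $\Delta\psi_R\le6R^{-2}\psi_R$, that $|\na\psi_R|\le3\jy^{-1}\psi_R\le3R^{-1}\psi_R$, and that $\int\jy^{-2}\psi_R\,dy=\frac{4\pi}3$. The first term in \eqref{fluxb} is at most $6FR^{-2}$. By \eqref{betab} and the Schwarz inequality,
\[
\int|\beta||u||\na\psi|\le CF^{\frac32}R^{-2}\le C\Gamma .
\]
By \eqref{pib} and H\"older's inequality, the remaining terms are bounded by $CR^{-1}\int|u|^3\psi$. We conclude by \eqref{cubicsigma}, with $\sigma$ small.
\end{proof}

\section{Conditional regularity}
We write $Q_r(x,T)=B(x,r)\times(T-r^2,T)$. We use the theorem of Caffarelli, Kohn and Nirenberg in the following form \cite{ckn,lin,ls}. There exists an absolute constant $\ve_*>0$ such that, if $(u,p)$ is a suitable weak solution of \eqref{nse} in $Q_r(x,T)$ with $\nu=1$ and a smooth force, and if
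\be
\frac1{r^2}\int_{Q_r(x,T)}\big(|u|^3+|p|^{\frac32}\big)\le\ve_*,\qquad r^3\|f\|_{L^\infty(Q_r(x,T))}\le\ve_*,
\label{ckn}
\ee
then $|u|\le Cr^{-1}$ in $Q_{r/2}(x,T)$. The next proposition is the main step of the paper. It includes a force, which is needed for localization.

\begin{prop}\label{core}
There exist absolute constants $\ve,\kappa>0$ and $C$ with the following property. Let $u$ be a strong solution of \eqref{nse} on $[0,T)$ with $\nu=1$ and a divergence-free force satisfying $\int_0^T\|f\|_{L^3}dt\le\kappa$. Assume \eqref{cond} and \eqref{I}. Let $M_0\ge1$ be such that $E(x,r,0)\le M_0$ for all $x$ and all $r\ge\sqrt{M_0T}$. Then there exists $r$ with
\be
\sqrt T\exp\left[-CM_0e^{CI}\right]\le r\le\sqrt T
\label{rbound}
\ee
such that
\be
\sup_x\frac1{r^2}\int_{Q_r(x,T)}\big(|u|^3+|p|^{\frac32}\big)\le\frac{\ve_*}4 .
\label{small}
\ee
\end{prop}

\begin{proof}
We use four small absolute constants. First $\theta$ is chosen, then $m$ depending on $\theta$, and then $\ve$ and $\kappa$ depending on $\theta$ and $m$. In Steps 1--5 the constants $C$ do not depend on these four.

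We multiply \eqref{nse} by $2u\psi$ and use \eqref{fluxb}. Since $\|\psi_R\|_{L^3}$ does not depend on $R$, we obtain, for fixed $x$ and $R$ and almost every $t$,
\be
\pa_tE+D\le C\Gamma+C\sqrt F\,\|f\|_{L^3}.
\label{energy}
\ee

\medskip\noindent{\em Step 1. The times.}
The function
\[
\ell(t)=\sqrt{T-t}+\int_t^TV\,dt'
\]
is finite and continuous, and decreases strictly to zero. For $n\ge0$ we define $t_n$ by $\ell(t_n)=\ell_n:=300^{-n}\ell(0)$, and we set
\[
a_n=\frac1{\ell_n}\int_{t_n}^TV\,dt,\qquad b_n=\sup_{k\ge0}2^{-|n-k|}a_k,\qquad \varphi_n=\int_{t_n}^{t_{n+1}}\|f\|_{L^3}dt .
\]
Then $\sqrt{T-t_n}=(1-a_n)\ell_n$, $a_n\le b_n\le1$ and $\frac12b_n\le b_{n+1}\le2b_n$. If $t_n\le t$ then $\ell_n\ge\sqrt{T-t}$, so the sum of $\ell_n^{-1}$ over these $n$ is at most $2(T-t)^{-\frac12}$. By Fubini's theorem $\sum a_n\le2I$, and therefore
\be
\sum_n(b_n+\varphi_n)\le6I+1 .
\label{sum}
\ee
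We call $n$ good if $b_n\le\kappa$, and bad otherwise.

\medskip\noindent{\em Step 2. The barriers and the radii.}
Let $c_1=m\sqrt\theta/128$. We define numbers $G_n=1+M_n$, starting from the given $M_0$, by
\be
G_{n+1}=\begin{cases}
G_n-c_1+C_1\theta^{-1}(b_n+\varphi_n)G_n&\text{if $n$ is good},\\
100\,G_n&\text{if $n$ is bad}.
\end{cases}
\label{rec}
\ee
Here $C_1$ is the absolute constant in \eqref{sources} below, and we require $2C_1\kappa\le\theta$. We stop at the first $n$ which is good and has $M_n<2m$. We call it $n_*$, and consider only $n\le n_*$; Step 6 shows that $n_*$ is finite. Since $c_1\le m\le 1$, we have
\be
M_n\ge m,\qquad \frac{M_n}{G_n}\ge\frac m2 .
\label{floor}
\ee
The radii $R_n$ are defined by
\be
\frac{G_n\ell_n^2}{R_n^2}=\eta_n:=\theta\Big(\frac1{G_n}+b_n\Big)\le2\theta,\qquad\text{that is,}\qquad R_n^2=\frac{\ell_n^2}{\theta}\,\frac{G_n^2}{1+b_nG_n}.
\label{Rn}
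\ee
When $G$ is multiplied by a factor $A$, the quantity $G^2(1+bG)^{-1}$ is multiplied by a factor between $A$ and $A^2$. Replacing $b_n$ by $b_{n+1}$ changes it by a factor between $\frac12$ and $2$. For good $n$ we have $\frac12\le G_{n+1}/G_n\le2$. It follows that $\Lambda_n=R_n/R_{n+1}$ satisfies
\be
2\le\Lambda_n\le43\quad\text{if $n$ is bad},\qquad 100\le\Lambda_n\le900\quad\text{if $n$ is good}.
\label{ratio}
\ee
We prove by induction that
\be
\sup_xE(x,R_n,t_n)\le M_n,\qquad n\le n_* .
\label{claim}
\ee
This is true for $n=0$, because $R_0^2\ge G_0\ell_0^2/(2\theta)\ge M_0T$. We assume it for a given $n$.

\medskip\noindent{\em Step 3. A fixed radius, and bad indices.}
Let $R(t)$ be a continuous function with values in $[R_n/900,R_n]$, and let $F(t)$ and $\Gamma(t)$ be given by \eqref{Gamma} with $R=R(t)$. The function $F$ is continuous, because $u$ is continuous in $L^2$. If $F\le2M_n$ on $[t_n,t]$, then $t-t_n\le\ell_n^2$, the definition of $a_n$ and \eqref{Rn} give
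\be
\int_{t_n}^t\Gamma\,dt'\le CM_n\big(\eta_n+a_n\sqrt{\eta_n}\big)\le C\Big(\theta\frac{M_n}{G_n}+\sqrt\theta\,b_nM_n\Big)\le C\sqrt\theta\,M_n .
\label{gammaint}
\ee
We first take $R(t)=R_n$. As long as $F\le2M_n$, we have from \eqref{energy} and \eqref{gammaint}
\be
E(x,R_n,t)+\int_{t_n}^tD(x,R_n,t')\,dt'\le M_n+C\sqrt\theta\,M_n+C\kappa\sqrt{M_n}\le\tfrac32M_n,
\label{frozen}
\ee
if $\theta$ is small and $\kappa$ is small compared with $\sqrt m$. By continuity, \eqref{frozen} holds for all $t\in[t_n,T)$.

If $n$ is bad, then \eqref{trivial}, \eqref{ratio} and \eqref{frozen} yield $E(x,R_{n+1},t_{n+1})\le86M_n\le M_{n+1}$. This is \eqref{claim} for $n+1$.

\medskip\noindent{\em Step 4. Good indices.}
Let $n<n_*$ be good. Now we shrink the radius continuously, but only at times when $V$ is small. Because $a_n\le\kappa$, we have $t_{n+1}-t_n\ge\frac12\ell_n^2$. By Chebyshev's inequality the set
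\[
\mathcal A=\{t\in[t_n,t_{n+1}]:\ V(t)\le4b_n\ell_n^{-1}\}
\]
satisfies $\frac14\ell_n^2\le|\mathcal A|\le\ell_n^2$. We put
\[
\lambda(t)=\frac{\log\Lambda_n}{|\mathcal A|}\mathbf 1_{\mathcal A}(t),\qquad R(t)=R_n\exp\Big(-\int_{t_n}^t\lambda\,dt'\Big),
\]
so that $R(t_{n+1})=R_{n+1}$. On $\mathcal A$ we have $\lambda R^2\ge\ell_n^{-2}(R_n/900)^2\ge1$, by \eqref{Rn}, if $\theta$ is small. Fix $x$ and let $e(t)=E(x,R(t),t)$. Then $e'=\pa_tE-\lambda R\,\pa_rE$, and \eqref{energy} and Lemma~\ref{loss} give
\be
e'\le-\frac{\sqrt\lambda}{8R}\,e+\Sigma,\qquad \Sigma=C\Gamma+C\sqrt F\,\|f\|_{L^3}+4\pi\lambda(\ve+V^2R^2)
\label{ode}
\ee
almost everywhere. Outside $\mathcal A$, where $\lambda=0$, this is just \eqref{energy}. The definition of $\mathcal A$ and $\eta_n\ge\theta b_n$ imply
\[
\int_{t_n}^{t_{n+1}}\lambda V^2R^2dt\le Cb_n^2\frac{R_n^2}{\ell_n^2}=Cb_n^2\frac{G_n}{\eta_n}\le C\theta^{-1}b_nG_n .
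\]
We combine this with \eqref{gammaint}. As long as $F\le2M_n$,
\be
\int_{t_n}^t\Sigma\,dt'\le C_1\Big(\theta\frac{M_n}{G_n}+\ve+\theta^{-1}(b_n+\varphi_n)G_n\Big).
\label{sources}
\ee
By \eqref{floor} the right hand side is at most $\frac12M_n$, if $\theta$ is small and $\ve,\kappa$ are small compared with $m\theta$. By continuity, $F\le\frac32M_n$ and \eqref{sources} hold on all of $[t_n,t_{n+1}]$. For the damping term in \eqref{ode} we use $\log\Lambda_n\ge4$ and $\eta_n\ge\theta/G_n$:
\[
\int_{t_n}^{t_{n+1}}\frac{\sqrt\lambda}{8R}\,dt\ge\frac{\sqrt{|\mathcal A|\log\Lambda_n}}{8R_n}\ge\frac{\ell_n}{8R_n}=\frac18\sqrt{\frac{\eta_n}{G_n}}\ge\frac{\sqrt\theta}{8G_n}.
\]
We integrate \eqref{ode}, using $\Sigma\ge0$ and $\exp(-z)\le1-\frac z2$ for $0\le z\le1$, and obtain
\be
e(t_{n+1})\le M_n-\Big(\frac{\sqrt\theta}{16}-C_1\theta\Big)\frac{M_n}{G_n}+C_1\ve+C_1\theta^{-1}(b_n+\varphi_n)G_n .
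\label{gain}
\ee
We require $C_1\theta\le\sqrt\theta/32$ and $C_1\ve\le c_1$. By \eqref{floor}, the second term on the right is then at most $-2c_1$. Hence $e(t_{n+1})\le M_{n+1}$, and \eqref{claim} is proved.

\medskip\noindent{\em Step 5. The last index.}
Let $n=n_*$ and $r=\sqrt{T-t_n}$. Since $n$ is good, $\frac12\ell_n\le r\le\ell_n$. Since $G_n\le3$, \eqref{Rn} gives $r\le R_n\le6\theta^{-\frac12}r$. We split the pressure as in \eqref{split} with $R=R_n$. From \eqref{cubic}, \eqref{gammaint} and \eqref{frozen},
\[
\frac1{R_n}\int_{t_n}^T\!\!\int\big(|u|^3+|\varpi|^{\frac32}\big)\psi\le Cm ,
\]
and from \eqref{betab} and \eqref{frozen}, $|\beta|\le CmR_n^{-2}$ on $[t_n,T)$. Because $\psi\ge cR_n^{-1}$ on $B(x,r)$, we deduce
\[
\frac1{r^2}\int_{Q_r(x,T)}\big(|u|^3+|p|^{\frac32}\big)\le C\theta^{-1}m .
\]
We choose $m$ so that the right hand side is at most $\ve_*/4$. This gives \eqref{small}.

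\medskip\noindent{\em Step 6. The number of steps.}
All the constants are now fixed. A bad index has $b_n>\kappa$, so in both cases of \eqref{rec}
\[
G_{n+1}\le\big(1+C(b_n+\varphi_n)\big)G_n-c_1 .
\]
Let $H_n=\prod_{k<n}(1+C(b_k+\varphi_k))$. By \eqref{sum}, $H_n\le Ce^{CI}$. Thus the positive sequence $G_n/H_n$ decreases by at least $ce^{-CI}$ at each step, and consequently $n_*\le CM_0e^{CI}$. Finally $r\ge\frac12\ell_{n_*}\ge\frac12\,300^{-n_*}\sqrt T$, which proves \eqref{rbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $E(x,r,0)\le r^{-1}\|u_0\|_{L^2}^2$, and by H\"older's inequality $E(x,r,0)\le C\|u_0\|_{L^3}^2$. Hence Proposition~\ref{core} applies with $M_0=1+CRe^2$. By \eqref{small} and \eqref{ckn}, $|u|\le Cr^{-1}$ on $\Rr^3\times(T-\frac14r^2,T)$. By the energy equality there is a time in $(T-\frac14r^2,T-\frac18r^2)$ at which $\|\na u\|_{L^2}^2\le4r^{-2}\|u_0\|_{L^2}^2$. Starting from this time we integrate the standard inequality
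\[
\frac d{dt}\|\na u\|_{L^2}^2\le\|u\|_{L^\infty}^2\|\na u\|_{L^2}^2
\]
and find $\|\na u\|_{L^2}\le Cr^{-1}\|u_0\|_{L^2}$ up to $T$. So the solution extends beyond $T$, and \eqref{bounds} follows from \eqref{rbound}.
\end{proof}

\begin{rem}
Suppose that $p\ge-p_0$ for a constant $p_0>0$, as in \cite{ss}. We apply Theorem~\ref{main} on the interval $[t-\nu/p_0,t]$, where $I=2$. For $t\ge\nu/p_0$ this gives the single exponential, time independent bound
\[
\|u(t)\|_{L^\infty}\le\sqrt{p_0}\,\exp\Big[C+C\big(\nu^{-3}\sqrt{p_0}\,\|u_0\|_{L^2}^2\big)^{\frac23}\Big].
\]
\end{rem}

\begin{proof}[Proof of Theorem~\ref{rate}]
By scaling we may assume $T=1$. We take $V=\|p_-\|_{L^\infty}^{1/2}$, which is bounded on compact subintervals of $[0,1)$. Theorem~\ref{main} gives \eqref{diverge}. Let $I(t)=\int_0^tV(t')(t-t')^{-\frac12}dt'$. Leray's lower bound \cite{leray} is $\|u(t)\|_{L^\infty}\ge c(1-t)^{-\frac12}$. We compare it with \eqref{bounds} on the interval $[0,t]$, for $t\ge\frac12$, and obtain
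\[
\tfrac12\log\frac1{1-t}\le Ke^{CI(t)},
\]
where $K$ depends on $u_0$ and $C$ is absolute. This proves \eqref{loglog}.

Suppose next that $V(t')\le c_0(1-t')^{-\frac12}\big(\log\frac1{1-t'}\big)^{-1}$ for $t'\ge t_0$, where $t_0\ge\frac12$. With $\tau=1-t$, as $\tau\to0$,
\[
I(t)\le O(1)+c_0\int_\tau^{1-t_0}\frac{d\zeta}{\sqrt{\zeta-\tau}\,\sqrt\zeta\,\log\frac1\zeta}\le O(1)+\sqrt2\,c_0\log\log\frac1\tau ,
\]
as is seen by splitting the integral at $\zeta=2\tau$. If $c_0$ is a small absolute constant this contradicts \eqref{loglog}, and \eqref{logtwo} follows.
\end{proof}

\subsection{Conditions of Ladyzhenskaya-Prodi-Serrin type}
The term $\ve\nu^2r^{-2}$ in \eqref{cond} allows us to treat all the exponents at once.

\begin{thm}\label{lq}
Let $\frac32<q\le\infty$ and $\frac2s+\frac3q=2$. If a strong solution on $[0,T)$ satisfies
\be
J=\nu^{\frac12-s}\int_0^T\frac{\|p_-(t)\|_{L^q}^{s/2}}{\sqrt{T-t}}\,dt<\infty,
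\label{J}
\ee
then it extends beyond $T$, and \eqref{bounds} holds with $I=C_qJ$. In particular, this is the case if $p_-\in L^{s,\frac s2}(0,T;L^q)$, or if $p_-\in L^{s_1}(0,T;L^q)$ with $\frac2{s_1}+\frac3q<2$.
\end{thm}
\begin{proof}
The inequalities of H\"older and Young give
\be
-P(x,r)\le Cr^{-\frac3q}\|p_-\|_{L^q}\le\ve r^{-2}+C_q^2\|p_-\|_{L^q}^s .
\label{young}
\ee
So \eqref{cond} holds with $V=C_q\|p_-\|_{L^q}^{s/2}$, and Theorem~\ref{main} applies. In the two particular cases $V\in L^{2,1}(0,T)$, and $(T-t)^{-\frac12}$ belongs to the dual space $L^{2,\infty}(0,T)$.
\end{proof}

\subsection{A local condition}\label{local}
Condition \eqref{J} has to fail near every singular point, whatever the boundary conditions are.

\begin{thm}\label{loc}
Let $B$ be an open ball with center $x_0$, and let $f$ be smooth on $\overline B\times[0,T]$. Let $(u,p)$ be a smooth solution of \eqref{nse} in $B\times(0,T)$ with
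\[
u\in L^\infty(0,T;L^2(B))\cap L^2(0,T;H^1(B)),\qquad p\in L^{\frac32}(B\times(0,T)).
\]
If \eqref{J} holds for some $q\in(\frac32,\infty]$, with the norm taken in $L^q(B)$, then $u$ is bounded in $Q_r(x_0,T)$ for some $r>0$.
\end{thm}
\begin{proof}
We cut off the solution in a regular shell, following \cite{np}. The singular points at time $T$ form a relatively closed set of one dimensional Hausdorff measure zero \cite{ckn,ls}. Hence there are a spherical shell centered at $x_0$, compactly contained in $B$, and a time $t_1<T$, such that $u$ is bounded in the shell for $t_1\le t<T$. After shrinking the shell and increasing $t_1$, all the space derivatives of $u$ are bounded there \cite{serrin}. Since $-\Delta p=\pa_iu_j\pa_ju_i-\na\cdot f$ and $p\in L^{\frac32}$, the pressure and its space derivatives belong to $L^{\frac32}_tL^\infty_x$ in a smaller shell $\mathcal S$. By the equation, the same is true of $\pa_tu$.

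Let $\chi\in C_c^\infty(B)$, $0\le\chi\le1$, equal one near $x_0$, with $\na\chi$ supported in the interior of $\mathcal S$. Let $w$ be the solution of $\na\cdot w=u\cdot\na\chi$ given by the Bogovskii operator in $\mathcal S$ \cite{galdi}. It is supported in $\mathcal S$, and the operator is linear, time independent and bounded from $W^{k,4}_0$ to $W^{k+1,4}_0$ on functions of mean zero. The field $v=\chi u-w$ is divergence-free and belongs to $C([t_1,T);H^2(\Rr^3))$. The function
\[
g=\pa_tv+v\cdot\na v-\Delta v+\na(\chi p)
\]
is supported in $B$ and belongs to $L^{\frac32}(t_1,T;L^\infty)$. Let $h=\Delta^{-1}\na\cdot g$ and $\tilde f=g-\na h$. Then
\[
\|h\|_{L^\infty}+\|\tilde f\|_{L^3}\le C_B\|g\|_{L^\infty},
\]
and $v$ is a strong solution in $\Rr^3$ with the divergence-free force $\tilde f$ and the pressure $\tilde p=\chi p-h=R_iR_j(v_iv_j)$. By \eqref{young}, $\tilde p$ satisfies \eqref{cond} with
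\[
V=C_q\|p_-\|_{L^q(B)}^{s/2}+\|h\|_{L^\infty}^{1/2}.
\]
The second term belongs to $L^3(t_1,T)$, so \eqref{I} holds. For $t_2$ close to $T$ we have $\int_{t_2}^T\|\tilde f\|_{L^3}dt\le\kappa$. Proposition~\ref{core}, applied on $[t_2,T)$, then gives a radius $r\le\sqrt{T-t_2}$ at which $(v,\tilde p)$ satisfies \eqref{small}. Thus there are arbitrarily small radii with this property. For small $r$ we have $u=v$ and $p=\tilde p+h$ in $Q_r(x_0,T)$, and
\[
\frac1{r^2}\int_{Q_r(x_0,T)}|h|^{\frac32}\le Cr\int_{t_1}^T\|h\|_{L^\infty}^{\frac32}dt\to0\qquad\text{as }r\to0 .
\]
Therefore $(u,p)$ satisfies \eqref{ckn} at $(x_0,T)$ for some $r$, and the theorem follows.
\end{proof}

\section{Structure function}
We return to unforced solutions in $\Rr^3$. Following \cite{pis}, we say that a function $W(x,t)\ge0$ satisfies the finite uniform integrability condition, with a fixed absolute constant $C_0$, if there exists $\delta>0$ such that
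\be
\int_AW(x,t)^{\frac32}dx\le\Big(\frac\nu{C_0}\Big)^3\qquad\text{for all $t\in[0,T)$ and all sets $A$ with }|A|\le\delta .
\label{fui}
\ee
In \cite{pis} regularity is proved when $W=|p|$ satisfies such a condition. The negative part is enough.

\begin{thm}\label{ui}
There exists an absolute constant $C_0$ such that, if $W=p_-$ satisfies \eqref{fui}, then the strong solution extends beyond $T$, and \eqref{bounds} holds with $I=C\delta^{-\frac13}\sqrt{\nu T}$.
\end{thm}
\begin{proof}
Let $W$ be any function satisfying \eqref{fui}, and let $W_0=C_0^{-2}\delta^{-\frac23}$. The set $\{W>W_0\}$ has measure at most $\delta$, because otherwise a subset of measure exactly $\delta$ would violate \eqref{fui}. Hence $W\le W_0+W_1$ with $\|W_1\|_{L^{3/2}}\le C_0^{-2}$. If $C_0$ is large enough, H\"older's inequality gives
\be
\frac3{4\pi}\int\frac{r^2}{\jy^5}W(x+y)\,dy\le W_0+CC_0^{-2}r^{-2}\le\delta^{-\frac23}+\ve r^{-2}.
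\label{Wb}
\ee
For $W=p_-$ this is \eqref{cond} with $V=\delta^{-\frac13}$.
\end{proof}

The sign of the local part of the pressure is decided by the competition between the longitudinal and the transverse structure functions,
\[
S_\parallel(x,\rho)=\fint_{|\xi|=1}\big|\xi\cdot(u(x+\rho\xi)-u(x))\big|^2dS(\xi),\qquad
S_\perp(x,\rho)=\fint_{|\xi|=1}\big|\xi\times(u(x+\rho\xi)-u(x))\big|^2dS(\xi).
\]
Indeed, the representation formula of \cite{local} (see also \cite[Section 2]{pis}), with $v=u(x)$, reads
\be
p(x)=\fint_{|\xi|=1}p(x+\rho\xi)\,dS(\xi)+S_\parallel(x,\rho)+\int_0^\rho\big(2S_\parallel-S_\perp\big)(x,\rho')\frac{d\rho'}{\rho'} .
\label{rep}
\ee
We define the signed quantity
\be
Z(x,r)=\int_0^r\Big(1-\frac{\rho^3}{r^3}\Big)\big(S_\perp-2S_\parallel\big)(x,\rho)\frac{d\rho}\rho .
\label{Z}
\ee

\begin{thm}\label{sf}
Let $C_0$ be as in Theorem~\ref{ui}. Let $u$ be a strong solution on $[0,T)$, and let $r(t)>0$ be measurable. Assume that $W(x,t)=\max\{Z(x,r(t),t),0\}$ satisfies \eqref{fui}, and that
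\be
K=\frac{\|u_0\|_{L^2}}{\sqrt\nu}\int_0^T\frac{r(t)^{-\frac32}}{\sqrt{T-t}}\,dt<\infty .
\label{K}
\ee
Then $u$ extends beyond $T$, and \eqref{bounds} holds with $I=C\big(K+\delta^{-\frac13}\sqrt{\nu T}\big)$.
\end{thm}
\begin{proof}
We integrate \eqref{rep} over $0<\rho<r$ against $3\rho^2r^{-3}d\rho$, with $r=r(t)$, and drop the nonnegative term $S_\parallel(x,\rho)$. This gives $p\ge\beta-W$, where $\beta$ is the average \eqref{split} at the radius $r(t)$. By \eqref{betab} and the energy equality, $|\beta|\le Cr(t)^{-3}\|u_0\|_{L^2}^2$. In view of \eqref{Wb}, condition \eqref{cond} holds with $V=Cr(t)^{-\frac32}\|u_0\|_{L^2}+\delta^{-\frac13}$, and we apply Theorem~\ref{main}.
\end{proof}

\begin{rem}
The structure function condition of \cite{pis} requires \eqref{fui} for a quantity $S_2$ which dominates $\int_0^{r(t)}(S_\parallel+S_\perp)\frac{d\rho}\rho$, and it requires $\int_0^Tr^{-4}dt<\infty$. In Theorem~\ref{sf} only the excess of the transverse increments over the longitudinal ones is restricted, and \eqref{K} holds as soon as $\int_0^Tr^{-\alpha}dt<\infty$ for some $\alpha>3$. Under a two-sided smallness assumption on the Littlewood-Paley components of $u$ at scales below $r(t)$, the exponent $\alpha=\frac52$ is known to suffice \cite{cs}.
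\end{rem}

\end{document}
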